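\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Left and right degeneracy]{Left and right degeneracy of set-theoretic solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colazzo, Jespers, Van Antwerpen and Verwimp proved that a finite left non-degenerate set-theoretic solution $r(x,y)=(\lambda_x(y),\rho_y(x))$ of the Yang--Baxter equation is bijective precisely when it is right non-degenerate. We prove a quantitative and pointwise theorem that needs no non-degeneracy. In every finite bijective solution, and for each element $x$, the largest fibres of $\lambda_x$ and of $\rho_x$ have the same size $d(x)$, and $d(x)$ divides the size of the orbit of $x$. In the other direction, for a left non-degenerate solution of any cardinality, a finite bound on the fibres of the maps $\rho_y$ also bounds the fibres of $r$. Both results are sharp. It follows that indecomposable bijective solutions of prime cardinality are non-degenerate. We also show that the structure algebra of a finite bijective solution has exponential growth rate $\max_x d(x)$, and that it is Noetherian, or satisfies a polynomial identity, only if the solution is non-degenerate.
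\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Yang--Baxter equation asks for linear operators $R$ on the tensor square of a vector space $V$ such that
\[(R\otimes\id)(\id\otimes R)(R\otimes\id)=(\id\otimes R)(R\otimes\id)(\id\otimes R).\]
It goes back to the work of Yang and Baxter in statistical mechanics. Drinfeld \cite{Dr} proposed to look at the operators that come from a self-map of $X\times X$, for a basis $X$ of $V$. Accordingly, by a \emph{solution} we mean a non-empty set $X$ with a map $r\colon X^2\to X^2$ such that $r_1r_2r_1=r_2r_1r_2$ on $X^3$, where $r_i$ applies $r$ in the positions $i$ and $i+1$. We write $r(x,y)=(\lambda_x(y),\rho_y(x))$. Three invertibility conditions run through the subject. A solution is \emph{bijective} if $r$ is a bijection, \emph{left non-degenerate} if every $\lambda_x$ is a bijection, and \emph{right non-degenerate} if every $\rho_x$ is a bijection. It is \emph{non-degenerate} if the last two conditions both hold.

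These conditions are not independent. Rump \cite{Ru}, and independently Jespers and Okni\'nski \cite{JO}, showed that a finite left non-degenerate solution with $r^2=\id$ is right non-degenerate. Ced\'o, Jespers and Verwimp \cite[Questions 4.2 and 4.3]{CJV} asked whether this extends to finite bijective solutions, and whether non-degenerate solutions are bijective. Castelli, Catino and Stefanelli \cite{CCS} answered the first question, also for infinite solutions with finite orbits. Colazzo, Jespers, Van Antwerpen and Verwimp \cite[Theorem 3.1]{CJVV} then obtained the following equivalence.
\begin{equation}\label{eq:known}
\begin{gathered}
\text{\emph{A finite left non-degenerate solution is bijective}}\\
\text{\emph{if and only if it is right non-degenerate.}}
\end{gathered}
\end{equation}
Later Jedli\v{c}ka and Pilitowska \cite{JP} proved that non-degenerate solutions of any cardinality are bijective.

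Each of these results assumes that all the maps $\lambda_x$ are bijective, and the proofs rely on the diagonal map $x\mapsto\lambda_x^{-1}(x)$. So they give no information on solutions that are degenerate on both sides. Such solutions are common, even among bijective ones: on five points they account for $788$ of the $4395$ isomorphism classes of bijective solutions \cite[Table 2]{Enum}. They also occur as update rules of integrable cellular automata \cite{GP}.

In this paper we show that \eqref{eq:known} is the extreme case of exact relations between sizes of fibres. For a map $f$, let $\mu(f)$ be the supremum of the cardinalities of its fibres. The \emph{orbits} of a solution are the classes of the smallest equivalence relation on $X$ for which $y\sim\lambda_x(y)$ and $y\sim\rho_x(y)$ for all $x,y\in X$.

In Section~\ref{sec:twist} we attach a canonical permutation to every finite bijective solution. It takes over the role of the diagonal map. In Section~\ref{sec:fibres} we use it to prove our main result (Theorem~\ref{thm:main}).

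\begin{thmx}\label{A}
Let $(X,r)$ be a finite bijective solution. For every $x\in X$,
\[\mu(\lambda_x)=|\lambda_x^{-1}(x)|=|\rho_x^{-1}(x)|=\mu(\rho_x).\]
This number $d(x)$ is constant on the orbit of $x$ and divides the cardinality of that orbit. In particular, $\lambda_x$ is bijective if and only if $\rho_x$ is bijective.
\end{thmx}

The case $d\equiv1$ is the ``only if'' part of \eqref{eq:known}. It is essential to compare the largest fibres, as the images of $\lambda_x$ and $\rho_x$ can have very different sizes (Example~\ref{ex:rank}). The divisibility statement implies that an indecomposable bijective solution of prime cardinality is non-degenerate (Corollary~\ref{cor:prime}). Hence the classification of such solutions by Etingof, Guralnick and Soloviev \cite{EGS} holds without its non-degeneracy hypothesis.

Section~\ref{sec:lnd} deals with the ``if'' part of \eqref{eq:known}. Here $X$ may be infinite (Theorem~\ref{thm:lnd}).

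\begin{thmx}\label{B}
Let $(X,r)$ be a left non-degenerate solution and $k$ a positive integer. If $\mu(\rho_y)\leq k$ for all $y\in X$, then $\mu(r)\leq k$. If all maps $\rho_y$ are surjective, then so is $r$.
\end{thmx}

For $k=1$ the two assertions together give the theorem of Jedli\v{c}ka and Pilitowska. Put $\mu_\lambda=\sup_x\mu(\lambda_x)$ and $\mu_\rho=\sup_x\mu(\rho_x)$. In these terms \eqref{eq:known} says that, for a finite solution, if two of the numbers $\mu_\lambda,\mu_\rho,\mu(r)$ equal $1$, then so does the third. We determine exactly what can happen when just one of them is known to be $1$ (Corollary~\ref{cor:triples}).

\begin{thmx}\label{C}
Let $m_1,m_2,m_3$ be positive integers, at least one of which is $1$. There is a finite solution with $(\mu_\lambda,\mu_\rho,\mu(r))=(m_1,m_2,m_3)$ if and only if either $m_3=1$ and $m_1=m_2$, or $2\leq m_3\leq\max(m_1,m_2)$.
\end{thmx}

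So no bound of $\mu_\rho$ in terms of $\mu_\lambda$ survives when bijectivity is weakened to $\mu(r)\leq2$. We leave open whether $\mu(r)$ is bounded in terms of $\mu_\lambda$ and $\mu_\rho$ for finite solutions in which both of these exceed $1$.

In Section~\ref{sec:algebra} we turn to the structure monoid
\[M(X,r)=\langle X\mid x\circ y=\lambda_x(y)\circ\rho_y(x)\text{ for all }x,y\in X\rangle\]
and its algebra $K[M(X,r)]$ over a field $K$. For finite bijective non-degenerate solutions, Jespers, Kubat and Van Antwerpen \cite{JKV} proved that this algebra is a left and right Noetherian PI-algebra of finite Gelfand--Kirillov dimension. The left Noetherian property was extended to all finite left non-degenerate solutions in \cite{CJVV} and \cite{CJKV}, and the latter paper poses the problem of deciding when $K[M(X,r)]$ is left or right Noetherian. We solve this problem for bijective solutions (Theorem~\ref{thm:growth} and Corollary~\ref{cor:noeth}).

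\begin{thmx}\label{D}
Let $(X,r)$ be a finite bijective solution. The exponential growth rate of $K[M(X,r)]$ is the integer $\max_x d(x)$. Each of the following properties of this algebra is equivalent to the non-degeneracy of $(X,r)$: being left Noetherian, being right Noetherian, being PI, and having finite Gelfand--Kirillov dimension.
\end{thmx}

Our starting point comes from operator algebras. Lemma~\ref{lem:positive} is a Hilbert space form of the braided de Finetti theorem of Gohm and K\"ostler \cite{GK}. Lemma~\ref{lem:trace} is taken from the theory of unitary solutions developed by Conti and Lechner \cite{CL}, who proved that the two partial traces of such a solution coincide. We claim no novelty for these two lemmas, but we include short proofs. The divisibility statement uses an averaging argument from the theory of synchronizing automata, due to Friedman \cite{Fr} and Kari \cite{Ka}.

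\section{Bijective solutions and their twist}\label{sec:twist}

Comparing the first coordinates in the braid relation shows that every solution satisfies
\begin{equation}\label{eq:YBE1}
\lambda_x\lambda_y=\lambda_{\lambda_x(y)}\lambda_{\rho_y(x)}.
\end{equation}
Interchanging the maps $\lambda$ and $\rho$ gives the \emph{opposite solution} $r^{\op}(x,y)=(\rho_x(y),\lambda_y(x))$, which is the conjugate of $r$ by the flip. If $r$ is bijective, then $(X,r^{-1})$ is a solution too.

In this section and the next, $(X,r)$ is a finite bijective solution and $n=|X|$. We will count pairs by means of the three matrices
\begin{align*}
L(x,x')&=|\{y\in X\mid \lambda_x(y)=x'\}|,\\
A(x,x')&=|\{y\in X\mid r(x,y)=(x',y)\}|,\\
B(x,x')&=|\{y\in X\mid r(y,x)=(y,x')\}|.
\end{align*}
Replacing $r$ by $r^{\op}$ interchanges $A$ and $B$. Replacing $r$ by $r^{-1}$ transposes $A$.

\subsection{Positivity}

\begin{lemma}\label{lem:positive}
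Let $T_1,T_2,\ldots$ be invertible linear isometries of a real inner product space $H$, such that $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$ for all $i$ and $T_iT_j=T_jT_i$ for $|i-j|\geq2$. Let $H_0$ be the space of vectors fixed by all $T_i$ with $i\geq 2$. Then the bilinear form $\beta(f,g)=\langle f,T_1g\rangle$ is symmetric and positive semidefinite on $H_0$.
\end{lemma}

\begin{proof}
For $f\in H_0$ put $f_0=f$ and $f_k=T_kf_{k-1}$. Note that $T_i$ fixes $f_j$ if $i\geq j+2$. Let $f,g\in H_0$. For $j<k$ it follows that $\langle f_j,g_k\rangle=\langle f_j,g_{j+1}\rangle$. For $j\geq1$ we also have
\begin{align*}
\langle f_j,g_{j+1}\rangle
&=\langle f_{j-1},T_j^{-1}T_{j+1}T_jg_{j-1}\rangle\\
&=\langle f_{j-1},T_{j+1}T_jT_{j+1}^{-1}g_{j-1}\rangle
=\langle f_{j-1},g_j\rangle .
\end{align*}
Hence $\langle f_j,g_k\rangle=\beta(f,g)$ whenever $j<k$. Consider the averages
\[F_m=\frac1m\sum_{k=0}^{m-1}f_k,\qquad G_m=\frac1m\sum_{k=0}^{m-1}g_k,\qquad G'_m=\frac1m\sum_{k=m}^{2m-1}g_k.\]
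Both $\|G_m\|^2$ and $\|G'_m\|^2$ equal $\frac1m\|g\|^2+\frac{m-1}{m}\beta(g,g)$. Letting $m\to\infty$ gives $\beta(g,g)\geq0$. As $\langle G_m,G'_m\rangle=\beta(g,g)$, it also gives $\|G_m-G'_m\|\to0$. Now $\langle F_m,G'_m\rangle=\beta(f,g)$ and $\|F_m\|\leq\|f\|$. Therefore $\beta(f,g)=\lim_m\langle F_m,G_m\rangle$, which is symmetric in $f$ and $g$.
\end{proof}

\begin{proposition}\label{prop:L}
The matrix $L$ is symmetric, and every subset $Y$ of $X$ satisfies
\begin{equation}\label{eq:CS}
\sum_{y,y'\in Y}L(y,y')\geq|Y|^2 .
\end{equation}
In particular, $L(x,x)\geq1$ for all $x\in X$.
\end{proposition}

\begin{proof}
Let $H$ be the space of real functions of a sequence $(x_1,x_2,\ldots)$ in $X$ that depend on finitely many coordinates only. Let $\langle f,g\rangle$ be the mean value of $fg$. As $r$ is bijective, the maps $T_if=f\circ r_i$ satisfy the hypotheses of Lemma~\ref{lem:positive}. Functions $f,g$ of $x_1$ alone lie in $H_0$, and for these
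\[\beta(f,g)=n^{-2}\sum_{x,x'\in X}f(x)L(x,x')g(x').\]
So $L$ is symmetric and positive semidefinite. Its row sums equal $n$. Hence \eqref{eq:CS} is the Cauchy--Schwarz inequality for the indicator functions of $Y$ and $X$.
\end{proof}

\subsection{Partial traces and the twist}

Let $V$ be the real inner product space with orthonormal basis $\{e_x\mid x\in X\}$, and let $R$ be the orthogonal operator on $V\otimes V$ induced by $r$. We let $A$ act on $V$ by $Ae_x=\sum_{x'}A(x,x')e_{x'}$, and similarly for $B$. Then $A$ is the partial trace of $R$ over the second factor, and $B$ is the partial trace over the first factor.

\begin{lemma}\label{lem:trace}
We have $A=B$ and $(1\otimes A)R=R(A\otimes1)$.
\end{lemma}

\begin{proof}
Let $H$ be the union of the algebras $\End(V^{\otimes m})$, where $S$ is identified with $S\otimes1$. For $S,S'\in\End(V^{\otimes m})$ put $\langle S,S'\rangle=n^{-m}\Tr(S^tS')$. Write $R_i$ for $R$ acting in the factors $i$ and $i+1$, and let $T_i$ be conjugation by $R_{i+1}$. Lemma~\ref{lem:positive} applies, and $H_0$ contains $\End(V^{\otimes2})$.

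Let $S\in\End(V^{\otimes2})$. We have $T_1(R)=R_2R_1R_2^{-1}=R_1^{-1}R_2R_1$. Taking the trace over the third factor first, we get
\begin{equation}\label{eq:betaR}
\beta(S,R)=n^{-1}\langle S,R^{-1}(1\otimes A)R\rangle .
\end{equation}
The operator $P=n^{-1}A\otimes1$ commutes with $R_2$, and so
\begin{equation}\label{eq:betaP}
\beta(S,P)=n^{-1}\langle S,A\otimes 1\rangle .
\end{equation}
By \eqref{eq:betaR}, $\beta(R,R)=n^{-3}\Tr(R^t(1\otimes A))=n^{-3}\Tr(B^tA)$. By \eqref{eq:betaP}, both $\beta(R,P)$ and $\beta(P,P)$ equal $n^{-3}\Tr(A^tA)$. Consequently
\[0\leq n^3\beta(R-P,R-P)=\Tr(B^tA)-\Tr(A^tA).\]
The same inequality for $r^{\op}$ reads $0\leq\Tr(A^tB)-\Tr(B^tB)$. Adding the two gives $\Tr((A-B)^t(A-B))\leq0$, that is, $A=B$.

It follows that $\beta(R-P,R-P)=0$. By the Cauchy--Schwarz inequality, $\beta(S,R)=\beta(S,P)$ for all $S\in\End(V^{\otimes2})$. Comparing \eqref{eq:betaR} with \eqref{eq:betaP} yields the second assertion.
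\end{proof}

Because $R$ is a permutation matrix, much more can be said: $A$ is a monomial matrix.

\begin{proposition}\label{prop:twist}
There are a permutation $\pi$ of $X$ and positive integers $d(x)$ such that $A(x,\pi(x))=d(x)$, and $A(x,x')=0$ for $x'\neq\pi(x)$. For all $x,y\in X$ the following properties hold.
\begin{enumerate}
\item $\lambda_{\pi(x)}=\lambda_x$ and $\rho_{\pi(x)}=\rho_x$, and $\pi$ commutes with $\lambda_x$ and $\rho_x$.
\item The function $d$ is constant on orbits.
\item If $\lambda_x(y)=x$, then $\rho_y(x)=\pi(y)$.
\item $|\lambda_x^{-1}(x)|=d(x)=|\rho_x^{-1}(x)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r(x,y)=(u,v)$. Applying $(1\otimes A)R=R(A\otimes1)$ to $e_x\otimes e_y$ gives
\[\sum_{v'}A(v,v')\,e_u\otimes e_{v'}=\sum_{x'}A(x,x')\,e_{\lambda_{x'}(y)}\otimes e_{\rho_y(x')} .\]
The basis vectors on the right are distinct. So, if $A(x,x')\neq0$, then $\lambda_{x'}(y)=u$ and $A(v,\rho_y(x'))=A(x,x')$. Since $A=B$, the solution $r^{\op}$ has the same matrix $A$. Hence $A(x,x')\neq0$ implies that, for all $y\in X$,
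\begin{equation}\label{eq:natural}
\begin{gathered}
\lambda_x=\lambda_{x'},\qquad \rho_x=\rho_{x'},\\
A(\lambda_y(x),\lambda_y(x'))=A(\rho_y(x),\rho_y(x'))=A(x,x').
\end{gathered}
\end{equation}

We first show that no row of $A$ is zero. Let $x\in X$. By Proposition~\ref{prop:L} there are $y,v\in X$ with $r(x,y)=(x,v)$. Then $A(y,v)=B(y,v)\neq0$, and \eqref{eq:natural} gives $A(x,\lambda_x(v))\neq0$.

Next suppose that $A(x,u)$ and $A(x,u')$ are both non-zero. Since $A=B$, we can choose $y,z\in X$ with $r(x,y)=(u,y)$ and $r(z,x)=(z,u')$. By \eqref{eq:natural} we have $\lambda_{u'}(y)=\lambda_x(y)=u$ and $\rho_u(z)=\rho_x(z)=u'$. The two sides of the braid relation therefore act on $(z,x,y)$ as follows:
\begin{align*}
(z,x,y)&\overset{r_1}\longmapsto(z,u',y)\overset{r_2}\longmapsto(z,u,*)\overset{r_1}\longmapsto(*,u',*),\\
(z,x,y)&\overset{r_2}\longmapsto(z,u,y)\overset{r_1}\longmapsto(*,u',y)\overset{r_2}\longmapsto(*,u,*).
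\end{align*}
So $u=u'$, and each row of $A$ has exactly one non-zero entry. Applied to $r^{-1}$, this gives the same statement for the columns. Thus $\pi$ and $d$ exist, and (1) and (2) follow from \eqref{eq:natural}.

If $r(x,y)=(x,v)$, then $B(y,v)\neq0$ and so $v=\pi(y)$. This is (3).

To prove (4), suppose that $\lambda_x(y)=\pi(x)$. By (1) we get $r(\pi(x),y)=(\pi(x),\pi\rho_y(x))$, and then (3) shows that $\rho_y(x)=y$. Hence $|\lambda_x^{-1}(\pi(x))|=A(x,\pi(x))=d(x)$. As the permutation $\pi$ commutes with $\lambda_x$, also $|\lambda_x^{-1}(x)|=d(x)$. The other equality is the same statement for $r^{\op}$.
\end{proof}

We call $\pi$ the \emph{twist} of $(X,r)$ and $d(x)$ the \emph{degeneracy index} of $x$. Both are unchanged when $r$ is replaced by $r^{\op}$.

\section{Fibres of finite bijective solutions}\label{sec:fibres}

This section is devoted to the proof of the main theorem.

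\begin{theorem}\label{thm:main}
Let $(X,r)$ be a finite bijective solution and $x\in X$. Then
\[\mu(\lambda_x)=|\lambda_x^{-1}(x)|=d(x)=|\rho_x^{-1}(x)|=\mu(\rho_x).\]
Moreover, $d$ is constant on the orbit of $x$ and divides its cardinality.
\end{theorem}

The key point is that certain pairs of elements can never be merged by the maps $\lambda_x$.

\begin{lemma}\label{lem:separate}
Let $y\neq y'$ be elements of $X$ with $y'\in\lambda_y(X)$. Then, for every $x\in X$, we have $\lambda_x(y)\neq\lambda_x(y')$ and $\lambda_x(y')\in\lambda_{\lambda_x(y)}(X)$.
\end{lemma}

\begin{proof}
Write $r(y,z)=(y',z')$. Then $\lambda_x(y')=\lambda_x\lambda_y(z)$, so the second assertion follows from \eqref{eq:YBE1}. Suppose that $\lambda_x(y)=\lambda_x(y')=u$, and write
\[r(x,y)=(u,v),\qquad r(x,y')=(u,v'),\qquad r(v,z)=(z_1,v_1).\]
The braid relation applied to $(x,y,z)$ gives
\[r_1(u,z_1,v_1)=r_2(u,v',z').\]
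The first coordinates show that $\lambda_u(z_1)=u$. So $r(u,z_1)=(u,\pi(z_1))$ by Proposition~\ref{prop:twist}(3). Comparing the other two coordinates and using Proposition~\ref{prop:twist}(1), we obtain
\[r(v',z')=(\pi(z_1),v_1)=r(v,\pi(z)).\]
As $r$ is injective, $v'=v$. But then $r(x,y)=r(x,y')$, which contradicts $y\neq y'$.
\end{proof}

Let $\Lambda$ be the monoid of self-maps of $X$ generated by the maps $\lambda_x$.

\begin{lemma}\label{lem:products}
For all $f\in\Lambda$ and $u\in X$ we have $|f^{-1}(u)|\leq d(u)$. Furthermore, there is an $f\in\Lambda$ for which equality holds for all $u\in f(X)$.
\end{lemma}

\begin{proof}
Put $Y=f^{-1}(u)$. Repeated use of Lemma~\ref{lem:separate} shows that $L(y,y')=0$ for distinct $y,y'\in Y$. The set $Y$ lies in the orbit of $u$, so $L(y,y)=d(y)=d(u)$ for $y\in Y$. Now \eqref{eq:CS} reads $|Y|\,d(u)\geq|Y|^2$. This proves the first assertion.

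Say that $u$ is \emph{full} for $f$ if $|f^{-1}(u)|=d(u)$. In that case, as the column sums of $L$ equal $n$,
\[\sum_{x\in X}|(f\lambda_x)^{-1}(u)|=\sum_{y\in f^{-1}(u)}\sum_{x\in X}L(x,y)=n\,d(u).\]
None of the $n$ terms on the left exceeds $d(u)$. Hence $u$ is full for every $f\lambda_x$.

Choose $f\in\Lambda$ with as many full points as possible. By the above, $f$ and $f\lambda_y$ have the same full points, for every $y\in X$. The fibre of $f\lambda_y$ over $f(y)$ contains $\lambda_y^{-1}(y)$, which has $d(y)=d(f(y))$ elements. So $f(y)$ is full for $f\lambda_y$, and hence for $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\in X$. By the symmetry of $L$ and Lemma~\ref{lem:products},
\[|\lambda_x^{-1}(u)|=|\lambda_u^{-1}(x)|\leq d(x).\]
By Proposition~\ref{prop:twist}(4), equality holds for $u=x$. Thus $\mu(\lambda_x)=|\lambda_x^{-1}(x)|=d(x)$. Passing to $r^{\op}$ gives the equalities for $\rho_x$.

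Let $C$ be the orbit of $x$. We know from Proposition~\ref{prop:twist}(2) that $d$ is constant on $C$. Take $f$ as in the second part of Lemma~\ref{lem:products}. Then $C$ is the disjoint union of the fibres of $f$ over the points of $f(C)$, and each of these has $d(x)$ elements.
\end{proof}

A solution is \emph{decomposable} if $X$ is the disjoint union of two non-empty subsets $Y,Z$ with $r(Y^2)\subseteq Y^2$ and $r(Z^2)\subseteq Z^2$, and \emph{indecomposable} otherwise.

\begin{corollary}\label{cor:prime}
Let $(X,r)$ be a bijective solution of prime cardinality $p$ with a single orbit. Then $(X,r)$ is non-degenerate or $r=\id$. In particular, every indecomposable bijective solution of prime cardinality is non-degenerate.
\end{corollary}

\begin{proof}
The function $d$ is constant, with value $1$ or $p$. In the first case the solution is non-degenerate. In the second case $\lambda_x(y)=x$ and $\rho_y(x)=y$ for all $x,y$, that is, $r=\id$. Finally, an indecomposable solution has a single orbit, and the identity on $p$ points is decomposable.
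\end{proof}

Every divisor of the orbit size can occur. Indeed, the direct product of the identity on $d$ points with the solution $(x,y)\mapsto(y+1,x-1)$ on $\mathbb{Z}/m\mathbb{Z}$ has a single orbit, of size $dm$, and degeneracy index $d$.

By Theorem~\ref{thm:main}, the sizes of the images of $\lambda_x$ and $\rho_x$ both lie between $n/d(x)$ and $n-d(x)+1$. The two extremes can be attained at the same time.

\begin{example}\label{ex:rank}
Let $F$ be a field with $m$ elements and $X=F\times F$. Define
\[r((a,i),(b,j))=((a,j),(b+(i-j)a,i)).\]
Then $r^2=\id$, and both sides of the braid relation send $((a,i),(b,j),(c,k))$ to
\[\bigl((a,k),\ (b+(i-k)a,j),\ (c+(i-k)b+(i-k)(i-j)a,i)\bigr).\]
Each $\lambda_x$ has $m$ non-empty fibres, all of size $m$. Each $\rho_x$ has one fibre of size $m$, and its other non-empty fibres are singletons. So $d(x)=m$, while $|\lambda_x(X)|=m$ and $|\rho_x(X)|=m^2-m+1$.
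\end{example}

Theorem~\ref{thm:main} remains true for infinite bijective solutions with finite orbits, the setting of \cite{CCS}. Indeed, each fibre of $\lambda_x$ or $\rho_x$ lies in one orbit, and a union of two orbits is a finite bijective solution. Some finiteness is needed, as an example of Rump \cite{Ru} shows: the solution on $\mathbb{Z}$ with $r^2=\id$ and $\lambda_x(y)=y+\min(x,0)$ is left non-degenerate, but $\rho_0(x)=\max(x,0)$.

\section{Fibres of left non-degenerate solutions}\label{sec:lnd}

We now drop the assumptions that $X$ is finite and that $r$ is bijective, and prove the following result.

\begin{theorem}\label{thm:lnd}
Let $(X,r)$ be a left non-degenerate solution.
\begin{enumerate}
\item If $k$ is a positive integer and $\mu(\rho_y)\leq k$ for all $y\in X$, then $\mu(r)\leq k$.
\item If all maps $\rho_y$ are surjective, then $r$ is surjective.
\end{enumerate}
\end{theorem}

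Let $G$ be the group generated by the permutations $\lambda_x$. As in \cite{CJVV}, put
\[\sigma_u(x)=\lambda_u\rho_{\lambda_x^{-1}(u)}(x)\qquad\text{and}\qquad\q(x)=\lambda_x^{-1}(x).\]
The map $(x,y)\mapsto x$ is a bijection from $r^{-1}(u,v)$ onto $\sigma_u^{-1}(\lambda_u(v))$. We will use the known identity
\begin{equation}\label{eq:equivariant}
g\sigma_u=\sigma_{g(u)}g\qquad(g\in G,\ u\in X).
\end{equation}
It is proved for the generators $g=\lambda_x$ in \cite[Subsection 2.1]{CJVV}, and this implies the general case. Parts (2) and (3) of the next lemma are implicit in \cite[Section 3]{CJVV}.

\begin{lemma}\label{lem:diagonal}
The following properties hold for all $u,v,t,y\in X$ and $g\in G$.
\begin{enumerate}
\item The fibres of $r$ over $(u,v)$ and over $(g(u),\lambda_{g(u)}^{-1}g\lambda_u(v))$ have the same cardinality.
\item The map $\rho_t$ is constant on $\q^{-1}(t)$.
\item $\q\rho_y=\lambda_y^{-1}\sigma_y\q$.
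\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:equivariant}, $g$ maps $\sigma_u^{-1}(\lambda_u(v))$ onto $\sigma_{g(u)}^{-1}(g\lambda_u(v))$. This gives (1). If $\q(x)=t$, then $\rho_t(x)=\lambda_x^{-1}\sigma_x(x)=\sigma_t(t)$, which gives (2). For (3), let $r(x,y)=(u,v)$. By \eqref{eq:YBE1} and \eqref{eq:equivariant},
\[\q(v)=(\lambda_u\lambda_v)^{-1}\sigma_u(x)=\lambda_y^{-1}\lambda_x^{-1}\sigma_{\lambda_x(y)}(x)=\lambda_y^{-1}\sigma_y\q(x).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lnd}]
(1) By Lemma~\ref{lem:diagonal}(2), all fibres of $\q$ have at most $k$ elements. Let $N$ be the cardinality of $r^{-1}(u,v)$. Put $U=\q^{-1}(\q(u))$ and $\kappa=|U|\geq 1$. By Lemma~\ref{lem:diagonal}(1) we may move $u$ within its $G$-orbit $Gu$ without changing $N$. So we may assume that $|\q^{-1}(\q(w))|\leq\kappa$ for all $w\in Gu$.

For $u'\in U$, the element $g=\lambda_{u'}\lambda_u^{-1}$ satisfies $g(u)=u'$ and $\lambda_{u'}^{-1}g\lambda_u(v)=v$. Hence $U\subseteq Gu$, and by Lemma~\ref{lem:diagonal}(1) the set $E=r^{-1}(U\times\{v\})$ has $\kappa N$ elements.

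Let $(x,y)\in E$, say $r(x,y)=(u',v)$. Then $y=\lambda_x^{-1}(u')\in Gu$, and \eqref{eq:YBE1} gives
\[\q(y)=(\lambda_x\lambda_y)^{-1}(u')=(\lambda_{u'}\lambda_v)^{-1}(u')=\lambda_v^{-1}\q(u).\]
The right-hand side does not depend on $(x,y)$. By the choice of $u$, there are thus at most $\kappa$ possibilities for $y$. For each of them $x\in\rho_y^{-1}(v)$, which leaves at most $k$ possibilities for $x$. Therefore $\kappa N\leq\kappa k$.

(2) We first show that $\q$ is surjective, following \cite{JP}. Given $t\in X$, choose $z$ with $\rho_t(z)=t$ and put $x=\lambda_z(t)$. By \eqref{eq:YBE1}, $\lambda_z\lambda_t=\lambda_x\lambda_t$. So $\lambda_z=\lambda_x$ and $\q(x)=t$. Now Lemma~\ref{lem:diagonal}(3) shows that every $\sigma_y$ is surjective, and hence so is $r$.
\end{proof}

One might hope for a reverse bound, or for a version of Theorem~\ref{thm:main} in which $r$ is only assumed to have small fibres. The following example rules out both.

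\begin{example}\label{ex:two}
Let $m\geq1$ and $X=\mathbb{Z}/m\mathbb{Z}\times\{0,1\}$. Define
\[r((a,i),(b,j))=\bigl((ia+b,\,j),\ (a-j(ia+b),\,i(1-j))\bigr).\]
Here $\lambda_{(a,i)}$ is the translation by $ia$ in the first coordinate, and $\sigma_{(b,j)}(a,i)=(a,i(1-j))$. Both sides of \eqref{eq:YBE1} are the translation by $ia+jb$, and \eqref{eq:equivariant} is clear. These two identities show that the bijection $(x,y,z)\mapsto(x,\lambda_x(y),\lambda_x\lambda_y(z))$ conjugates $r_1,r_2$ into $s_1,s_2$, where $s(x,y)=(y,\sigma_y(x))$. The map $s$ is the direct product of the flip on $\mathbb{Z}/m\mathbb{Z}$ and the solution $(i,j)\mapsto(j,i(1-j))$ on $\{0,1\}$. Hence $(X,r)$ is a left non-degenerate solution.

The maps $\sigma_y$ are either bijective or two-to-one onto their image, and both cases occur. So $\mu(r)=2$. We have $\rho_{(b,0)}=\id$, while $\rho_{(b,1)}(a,1)=(-b,0)$ and $\rho_{(b,1)}(a,0)=(a-b,0)$. Thus $(\mu_\lambda,\mu_\rho,\mu(r))=(1,m+1,2)$.
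\end{example}

\begin{corollary}\label{cor:triples}
A triple $(m_1,m_2,m_3)$ of positive integers with minimum $1$ equals $(\mu_\lambda,\mu_\rho,\mu(r))$ for some finite solution if and only if either $m_3=1$ and $m_1=m_2$, or $2\leq m_3\leq\max(m_1,m_2)$.
\end{corollary}

\begin{proof}
If $m_3=1$, the condition is necessary by Theorem~\ref{thm:main}, and the identity on $m_1$ points realizes $(m_1,m_1,1)$.

Let $m_3\geq2$. Passing to $r^{\op}$ if needed, we may assume that $m_1=1$. Then $m_3\leq m_2$ is necessary by Theorem~\ref{thm:lnd}. Conversely, Example~\ref{ex:two} realizes $(1,m_2,2)$, and the solution $(x,y)\mapsto(y,y)$ on $m_3$ points realizes $(1,m_3,m_3)$. The disjoint union of these two solutions, with $r(x,y)=(y,x)$ for $x,y$ in different parts, is a solution that realizes $(1,m_2,m_3)$.
\end{proof}

\section{The structure algebra of a finite bijective solution}\label{sec:algebra}

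Let $(X,r)$ again be a finite bijective solution with $n$ elements. Put $M=M(X,r)$ and $D=\max_xd(x)$. The set $M_m$ of elements of length $m$ is the set of orbits on $X^m$ of the group generated by $r_1,\ldots,r_{m-1}$. It is a basis of the component of degree $m$ of the graded algebra $K[M]$.

\begin{theorem}\label{thm:growth}
For every $m\geq1$,
\[D^{m-1}\leq|M_m|\leq\binom{m+n-1}{n-1}D^{m-1}.\]
In particular, $\lim_m|M_m|^{1/m}=D$. If $D\geq2$, then $M$ contains a free submonoid of rank two.
\end{theorem}

For the lower bound, call a word $(x_1,\ldots,x_m)$ a \emph{chain} if $\lambda_{x_i}(x_{i+1})=x_i$ for all $i<m$. The function $d$ is constant along a chain. So, by Proposition~\ref{prop:twist}(4), exactly $d(x)^{m-1}$ chains of length $m$ start with $x$.

\begin{lemma}\label{lem:chains}
Distinct chains with the same first letter represent distinct elements of $M$.
\end{lemma}

\begin{proof}
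Let $(x_1,\ldots,x_m)$ be a chain. By parts (1) and (3) of Proposition~\ref{prop:twist},
\[r(\pi^a(x_i),\pi^b(x_{i+1}))=(\pi^b(x_i),\pi^{a+1}(x_{i+1}))\qquad(a,b\in\mathbb{Z}).\]
So each $r_i$ permutes the finite set of words $(\pi^{k_1}(x_1),\ldots,\pi^{k_m}(x_m))$. Hence a chain $(x'_1,\ldots,x'_m)$ that represents the same element of $M$ is of this form. In particular, $\rho_{x'_i}=\rho_{x_i}$ for all $i$. If $x'_i=x_i$ and $i<m$, then Proposition~\ref{prop:twist}(3) gives
\[\pi(x'_{i+1})=\rho_{x'_{i+1}}(x'_i)=\rho_{x_{i+1}}(x_i)=\pi(x_{i+1}),\]
so that $x'_{i+1}=x_{i+1}$. The result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The lower bound follows from Lemma~\ref{lem:chains}. For the upper bound we use a map that is standard for left non-degenerate solutions (see \cite{LV}), although here it need not be bijective:
\[J(x_1,\ldots,x_m)=(u_1,\ldots,u_m),\qquad u_i=\lambda_{x_1}\cdots\lambda_{x_{i-1}}(x_i).\]
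Given $u_i$ and $x_1,\ldots,x_{i-1}$, Lemma~\ref{lem:products} leaves at most $D$ possibilities for $x_i$. As $x_1=u_1$, we get $\mu(J)\leq D^{m-1}$.

Fix a linear order on $X$, and represent each element of $M_m$ by a word $w$ for which $J(w)=(u_1,\ldots,u_m)$ is lexicographically least. The sequence $J(r_i(w))$ begins with $u_1,\ldots,u_{i-1},u_{i+1}$. Hence $u_i\leq u_{i+1}$ for all $i<m$. There are $\binom{m+n-1}{n-1}$ non-decreasing sequences of length $m$ in $X$, and the upper bound follows.

Assume now that $D\geq2$. Consider the directed graph on $\{x\mid d(x)=D\}$ that has an arrow $x\to y$ when $\lambda_x(y)=x$. Exactly $D$ arrows start at each vertex. Choose $x$ in a strongly connected component that no arrow leaves. Two distinct arrows starting at $x$ extend to closed paths that return to $x$ only at their end. Let $c\neq c'$ be the words formed by the vertices of these paths, with the final $x$ omitted. Every non-empty product of copies of $c$ and $c'$ is a chain that starts with $x$. Different products are different words, since $x$ occurs in $c$ and $c'$ only as the first letter. By Lemma~\ref{lem:chains}, $c$ and $c'$ freely generate a submonoid of $M$.
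\end{proof}

We need two published results. First, if $(X,r)$ is finite, bijective and non-degenerate, then $K[M]$ is a left and right Noetherian PI-algebra of finite Gelfand--Kirillov dimension \cite{JKV}. Second, by a theorem of Stephenson and Zhang \cite{SZ}, a left or right Noetherian algebra $\bigoplus_{m\geq0}S_m$, graded with finite-dimensional components, satisfies $\limsup_m(\dim S_m)^{1/m}\leq1$.

\begin{corollary}\label{cor:noeth}
Let $(X,r)$ be a finite bijective solution, $M=M(X,r)$ and $K$ a field. The following conditions are equivalent.
\begin{enumerate}
\item $(X,r)$ is non-degenerate.
\item $K[M]$ is left Noetherian.
\item $K[M]$ is right Noetherian.
\item $K[M]$ satisfies a polynomial identity.
\item $K[M]$ has finite Gelfand--Kirillov dimension.
\item $M$ contains no free submonoid of rank two.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{JKV}, condition (1) implies (2)--(5). A free algebra of rank two is not PI and has infinite Gelfand--Kirillov dimension, so each of (4) and (5) implies (6). If (1) fails, then $D\geq2$ by Theorem~\ref{thm:main}. In that case Theorem~\ref{thm:growth} shows that (6) fails and, together with \cite{SZ}, that (2) and (3) fail.
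\end{proof}

\end{document}
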